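\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\med}{median}

\begin{document}

\title{Tarski's Theorem, Random Staircases, and the Complexity of Fixed Points in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etessami, Papadimitriou, Rubinstein, and Yannakakis proved that a randomized algorithm needs $\Omega(\log^2 N)$ queries to find a fixed point of a monotone function on the $N\times N$ grid. We give a short, self-contained proof of this theorem. The hard functions are built from a random set $S$ of about $\sqrt N$ numbers, one of which marks the fixed point. A union bound shows that no branch of a shallow decision tree meets $S$ in many places, and then the tree cannot carry out the binary search needed to locate the marked number. Explicitly, $\frac{1}{100}\log_2^2 N$ queries find the fixed point with probability at most $3N^{-1/10}$.

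\vspace*{0.15in}
\noindent {\bf Keywords.} Tarski's fixed point theorem, monotone functions, randomized query complexity, decision trees.
\end{abstract}

\section{Introduction}

Many equilibria in economics, and many solution concepts in verification, exist because of Tarski's theorem \cite{Tarski55}, by which a monotone map from a complete lattice to itself has a fixed point. The basic algorithmic question is how often the map must be evaluated before such a point is found. On the grid $[N]^2$, where $[N]=\{1,\ldots,N\}$, one binary search nested inside another does the job with $O(\log^2 N)$ evaluations \cite{DQY}. Etessami, Papadimitriou, Rubinstein, and Yannakakis \cite[Theorem 4.1]{EPRY} showed that no algorithm, randomized or not, does asymptotically better.

This note gives a simpler proof of their lower bound. It has three steps.

\begin{itemize}
\item From a set $S\subseteq[N]$ and an element $p\in S$ we build a monotone function whose only fixed point is $(p,p)$. Once $S$ is given, a query reveals nothing about $p$ except how it compares with those coordinates of the query that belong to $S$ (Claim \ref{claim:function}).

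\item Each query has at most nine possible answers, so an algorithm making $T$ queries has at most $9^T$ branches. If $T\le\frac1{100}\log^2N$, a random set $S$ of size about $\sqrt N$ is likely to meet {\em every} branch in fewer than $\frac14\log N$ numbers (Claim \ref{claim:set}).

\item For such a set, the algorithm is a search for $p$ among about $\sqrt N$ candidates with fewer than $\frac14\log N$ comparisons. It therefore almost always fails (Claim \ref{claim:search}).
\end{itemize}

\noindent {\em Prior related work:} The hard functions of \cite{EPRY}, called {\em herringbones}, hide the fixed point on a monotone path. The plan there is to show that $\Omega(\log N)$ well separated points of the path must be found, each at a price of $\Omega(\log N)$ queries. Our functions are herringbones too, and we keep the intuition behind this plan. The randomized proof in \cite{EPRY} confines the path to a band, cuts the band into regions and sub-regions, and adds up the costs of three kinds of binary search, each of which may succeed only with some probability. Br\^anzei, Phillips, and Recker \cite{BPR} extended herringbones to higher dimensions. Phillips \cite{Phillips} proved the planar bound even for quantum algorithms, by embedding nested ordered search in herringbones and establishing a composition theorem for the spectral adversary method. Several recent papers obtain higher powers of $\log N$ in higher dimensions \cite{CGLRY,LW,LMYZ,Zolomy}; the bound of \cite{CGLRY} holds for zero-error randomized algorithms and includes the planar case.

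The closest work is the two-dimensional base case of Z\'olomy \cite[Section 3]{Zolomy}. He cuts $[N]$ into blocks, hides one number in each, and moves each coordinate toward a hidden number selected by the other coordinate, in such a way that only the hidden numbers carry information about which block holds the fixed point. Our functions are a block-free variant of his, and we claim no priority for that idea. His analysis uses an adversary that maintains an interval in every block, and it covers deterministic algorithms only.

What we add is the union bound of the second step. It is applied to the whole decision tree before the input is chosen, so we never have to track what the algorithm has learned or charge queries to separate searches. It needs neither blocks nor an adversary, and it handles randomization and error at no extra cost. Union bounds over branches are of course a standard tool. Passing to a subset of the universe on which an arbitrary algorithm acts through comparisons is also an old idea, familiar from the Ramsey arguments of \cite{Yao81,MSM85}. No result from any of these papers is used in the proof.

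Section \ref{sec:basics} fixes the model, Section \ref{sec:lower} proves the theorem, and Section \ref{sec:conclusions} contains two remarks and a question.

\section{Basics}
\label{sec:basics}

Logarithms are to base 2. The grid $[N]^2$ is ordered coordinate-wise, and $f:[N]^2\to[N]^2$ is {\em monotone} if $z\le z'$ implies $f(z)\le f(z')$. A deterministic algorithm adaptively chooses points $z$, is told $f(z)$ for each, and finally outputs a point, which it need not have queried. It {\em succeeds} if the output is a fixed point of $f$. Only queries are counted. A randomized algorithm is a probability distribution over deterministic ones.

\section{The lower bound}
\label{sec:lower}

\begin{theorem}
\label{thm:main}
For every $N\ge4$ there is a distribution $\mathcal D_N$ on monotone functions $f:[N]^2\to[N]^2$ on which any randomized algorithm has probability at most $3N^{-1/10}$ of succeeding within $\frac1{100}\log^2N$ queries.

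Consequently, for any fixed $\delta>0$, a randomized algorithm that succeeds with probability at least $\delta$ on every monotone function makes $\Omega(\log^2N)$ queries in expectation on some monotone function.
\end{theorem}

\subsubsection*{The construction}

Let $p\in S\subseteq[N]$. Define $a,b:[N]\to[N]$ by rounding up and down to $S$:
\[
a(y)=\begin{cases}
\min\{s\in S: s>y\} & \text{if } y<p,\\
\min\{s\in S: s\ge y\} & \text{if } y\ge p,
\end{cases}
\qquad
b(x)=\begin{cases}
\max\{s\in S: s\le x\} & \text{if } x\le p,\\
\max\{s\in S: s<x\} & \text{if } x>p,
\end{cases}
\]
where $\min\emptyset=N$ and $\max\emptyset=1$. The function $f_{S,p}$ moves $x$ one step toward $a(y)$, and $y$ one step toward $b(x)$:
\[
f_{S,p}(x,y)=\bigl(\,\med(x-1,\,a(y),\,x+1),\ \ \med(y-1,\,b(x),\,y+1)\,\bigr).
\]
Its first coordinate lies between $x$ and $a(y)$ and its second between $y$ and $b(x)$, so it maps $[N]^2$ to itself. Figure \ref{fig:staircase} shows an example.

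\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[gray!35,line width=6pt]
 (1,1)--(2,1)--(2,2)--(5,2)--(5,5)--(7,5)--(7,7)--(8,7)--(8,8);
\foreach \x/\bx in {1/1,2/2,3/2,4/2,5/5,6/5,7/5,8/7}{
  \node at (\x,0.3) {\small $\x$};
  \node at (0.3,\x) {\small $\x$};
  \foreach \y/\ay in {1/2,2/5,3/5,4/5,5/5,6/7,7/7,8/8}{
    \pgfmathtruncatemacro{\dx}{(\ay>\x)-(\ay<\x)}
    \pgfmathtruncatemacro{\dy}{(\bx>\y)-(\bx<\y)}
    \pgfmathtruncatemacro{\len}{abs(\dx)+abs(\dy)}
    \fill (\x,\y) circle (1.6pt);
    \ifnum\len>0
      \draw[->] (\x,\y)--++(0.62*\dx,0.62*\dy);
    \fi
  }
}
\draw[thick] (5,5) circle (6pt);
\end{tikzpicture}
\caption{The function $f_{S,p}$ for $N=8$, $S=\{2,5,7\}$, and $p=5$. The fixed point is circled.}
\label{fig:staircase}
\end{figure}

\begin{claim}[Properties of the function]
\label{claim:function}
\mbox{}
\begin{enumerate}
\item $f_{S,p}$ is monotone.
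\item Its only fixed point is $(p,p)$.
\item Given $S$, the value $f_{S,p}(x,y)$ is determined by comparing $p$ with the elements of $\{x,y\}\cap S$.
\end{enumerate}
\end{claim}

\begin{proof}
1. If $y<y'$, the set that defines $a(y')$ is contained in the set that defines $a(y)$, so $a(y)\le a(y')$. In the same way $b$ is nondecreasing. A median is nondecreasing in each argument.

2. The point $(x,y)$ is fixed exactly when $x=a(y)$ and $y=b(x)$, and $(p,p)$ satisfies both equations. Let $(x,y)$ be any solution. If $y<p$, then $x=a(y)$ lies in $S$ and $y<x\le p$, so $b(x)=x\ne y$, a contradiction. If $x>p$, then $y=b(x)$ lies in $S$ and $p\le y<x$, so $a(y)=y\ne x$, again a contradiction. Hence $x\le p\le y\le a(y)=x$.

3. The two cases in the definition of $a(y)$ give the same value unless $y\in S$, and those for $b(x)$ give the same value unless $x\in S$.
\end{proof}

The distribution $\mathcal D_N$ is that of $f_{S,p}$, where $S$ is a uniformly random subset of $[N]$ of size $m=\lfloor\sqrt N\rfloor$ and $p$ is uniform in $S$.

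\subsubsection*{Choosing the set}

Let $T=\lfloor\frac1{100}\log^2N\rfloor$ and $k=\lceil\frac14\log N\rceil$. Fix a deterministic algorithm $A$ that makes at most $T$ queries. For every function in our family, the answer to a query $z$ lies in $z+\{-1,0,1\}^2$. On this family $A$ is therefore a decision tree with at most $9^T$ branches (root-to-leaf paths), and this one tree serves for all $S$ and $p$.

Say that a branch {\em mentions} a number if that number is a coordinate of some query on the branch. A branch mentions at most $2T$ numbers. Call $S$ {\em good} if every branch mentions fewer than $k$ elements of $S$.

\begin{claim}[Most sets are good]
\label{claim:set}
The probability that $S$ is not good is at most $N^{-1/10}$.
\end{claim}

\begin{proof}
There are at most $9^T\cdot2^{2T}\le2^{6T}$ ways to choose a branch and $k$ of the numbers it mentions. Any $k$ given numbers all lie in $S$ with probability at most $(m/N)^k\le N^{-k/2}$. By the union bound, $S$ fails to be good with probability at most
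\[
2^{6T}N^{-k/2}\ \le\ 2^{\left(\frac6{100}-\frac18\right)\log^2N}\ \le\ N^{-\frac1{16}\log N}\ \le\ N^{-1/10},
\]
where the last step uses $N\ge4$.
\end{proof}

\subsubsection*{Searching for the fixed point}

\begin{claim}[A good set hides $p$]
\label{claim:search}
If $S$ is good, then $A$ succeeds on $f_{S,p}$ for at most $3^{k-1}$ values of $p\in S$.
\end{claim}

\begin{proof}
Fix $S$. By part 3 of Claim \ref{claim:function}, we can simulate $A$ on $f_{S,p}$ by comparing $p$ with each element of $S$ the first time a query mentions it. The simulation follows a branch of $A$, so it makes at most $k-1$ comparisons, each with three possible outcomes. Thus $A$ produces at most $3^{k-1}$ different outputs as $p$ ranges over $S$. By part 2, each output is correct for at most one $p$.
\end{proof}

\subsubsection*{Completing the proof}

We have $3^{k-1}\le N^{(\log3)/4}\le N^{2/5}$ and $m\ge\frac12\sqrt N$. By Claims \ref{claim:set} and \ref{claim:search}, the probability that $A$ succeeds on $\mathcal D_N$ is at most
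\[
N^{-1/10}+\frac{3^{k-1}}{m}\ \le\ 3N^{-1/10}.
\]
Given a randomized algorithm, stop it with an arbitrary output if it attempts more than $T$ queries. The bound above holds for each setting of its coins, hence also on average. This is the first statement of the theorem.

If the algorithm succeeds with probability at least $\delta$ on every monotone function, then on $\mathcal D_N$ it must make more than $\frac1{100}\log^2N$ queries with probability at least $\delta-3N^{-1/10}$. Its expected number of queries on $\mathcal D_N$, and so on some function in the support, is at least $\frac1{100}(\delta-3N^{-1/10})\log^2N$. This proves Theorem \ref{thm:main}. \qed

\section{Conclusions}
\label{sec:conclusions}

We have derived the randomized $\Omega(\log^2N)$ bound from one union bound and a count of the leaves of a comparison tree. Two further properties of the construction, neither needed above, relate it to other statements in \cite{EPRY}.

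\medskip
\noindent {\em Herringbones:} Each $f_{S,p}$ is a herringbone, so the bound holds for the same class of functions as in \cite{EPRY}. To see this, list $S\cup\{1,N\}$ as $s_0<\cdots<s_r$, and let $P$ be the staircase that runs right from each $(s_i,s_i)$, $i<r$, to $(s_{i+1},s_i)$ and then up to $(s_{i+1},s_{i+1})$. It is shaded in Figure \ref{fig:staircase}. Row $y$ meets $P$ in an interval, and $a(y)$ is its right end if $y<p$ and its left end otherwise. Column $x$ meets $P$ in an interval, and $b(x)$ is its top if $x\le p$ and its bottom otherwise. Hence a point off $P$ takes a diagonal step toward $P$, while a point on $P$ other than $(p,p)$ takes a step along $P$ toward $(p,p)$. This is the definition of a herringbone.

\medskip
\noindent {\em Supermodular games:} Since $a$ and $b$ are nondecreasing, the payoffs $-(x-a(y))^2$ and $-(y-b(x))^2$ define a supermodular game between two players with strategies $x,y\in[N]$. Its best responses are $a$ and $b$, and its only pure equilibrium is $(p,p)$. Such games can be solved with $O(\log N)$ best-response queries \cite[Theorem 5.3]{EPRY}. Suppose instead that a query at $(x,y)$ only tells whether each player's best response is below, equal to, or above that player's current strategy. This is the same as a query to $f_{S,p}$, so $\Omega(\log^2N)$ queries are then necessary.

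\medskip
\noindent {\em An open question:} Z\'olomy \cite{Zolomy} proves a deterministic $\Omega(\log^3N)$ bound in six dimensions and leaves the randomized case open. Can a union bound over branches take the place of the adversary there as well?

\end{document}
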